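\documentclass[10pt,conference,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{dfn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\T}{^{\mathsf T}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\DG}{D^{\mathrm G}}
\newcommand{\DLT}{D^{\mathrm{LT}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Hybrid Coding Is Not Optimal for Sending a Bi-Variate Gaussian Source over a Gaussian MAC}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two transmitters each observe one component of a bi-variate Gaussian source and share a Gaussian multiple-access channel. The best known scheme for this problem, due to Lapidoth and Tinguely, is hybrid coding with jointly Gaussian variables. We ask whether it, or any single-letter hybrid code, attains the optimal mean squared-error distortions.

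Both answers are negative. The Lapidoth--Tinguely scheme is suboptimal for every correlation $0<|\rho|<1$, even with equal powers and time-sharing. When one transmitter is weak, Gaussian hybrid codes of every dimension need more power at that transmitter than an optimal code, by a factor of exact order $1/(1-\rho^2)$. In this regime we also determine the asymptotic performance of $m$-letter hybrid coding with arbitrary auxiliary variables. For an interval of correlations, a two-letter code beats every single-letter one.
\end{abstract}

\section{Introduction}

Lapidoth and Tinguely \cite{LT06} asked for the pairs of distortions at which two correlated Gaussian sources, observed at separate terminals, can be conveyed over a Gaussian multiple-access channel (MAC). They proved that uncoded transmission is optimal at low signal-to-noise ratio (SNR) and that vector quantization is asymptotically optimal at high SNR. The superposition of these two schemes \cite{LT10} gives the best known inner bound. It is the jointly Gaussian case of the hybrid coding theorem of Minero, Lim and Kim \cite{MLK}. Further outer bounds and optimality conditions appear in \cite{LW,TCDS,GGY}.

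This inner bound is the natural candidate for the distortion region, because Gaussian variables are optimal both for the Gaussian MAC and for Gaussian two-terminal source coding \cite{Oohama,WTV}. We show that it is not the distortion region, that its loss in transmit power is unbounded, and that allowing non-Gaussian variables in the single-letter theorem does not remove the loss. We do not determine the region itself. In particular, our results do not settle the case in which both the powers and the distortions are equal.

For finite alphabets, the single-letter scheme of Cover, El Gamal and Salehi \cite{CES} is known to be suboptimal by Dueck's example \cite{Dueck}; see also \cite{Padakandla,SP}. Those examples use sources and channels designed for the purpose. Non-Gaussian perturbations of Gaussian inputs were used for broadcast and interference channels by Abbe and Zheng \cite{AZ} and by Liu \cite{Liu}, and the proof of Theorem~\ref{thm:equal} follows that idea. Oscillating encoders are familiar from analog coding with side information \cite{KZ}, and nonlinear zero-delay maps for the present problem were studied in \cite{Floor}. The new ingredient of our main scheme is that one transmitter rotates its quantization error so as to follow the Jacobian of the other transmitter's encoder.

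\section{Problem Statement}

The source pairs $(S_{1,k},S_{2,k})$ are IID centered Gaussians with unit variances and correlation $\rho$. The channel output is $Y_k=X_{1,k}+X_{2,k}+Z_k$, where the $Z_k$ are IID standard Gaussians independent of the source. Scaling and a sign change reduce every nondegenerate case to this one with $0<\rho<1$.

We write $S_i,X_i,Z,Y\in\Reals^m$ for blocks of $m$ symbols and set
\[
\tau=1-\rho^2,\qquad W=S_1-\rho S_2 .
\]
Thus $W\sim\mathcal N(0,\tau I)$ is independent of $S_2$. For random $m$-vectors we put $\ip AB=\frac1m\E[A\T B]$ and $\|A\|^2=\ip AA$. The Euclidean norm is $|\cdot|$. For matrices, $\|\cdot\|_F$ is the Frobenius norm and $\|\cdot\|_*$ is the sum of the singular values. Logarithms are natural.

A block code consists of maps $X_i=f_i(S_i)$ with $\|X_i\|^2\le P_i$. We study the least distortion on the first component,
\[
D^*(P_1,P_2)=\inf\|S_1-\E[S_1|Y]\|^2,
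\]
where the infimum is over block codes of all lengths. An inner bound that misses $D^*$ is not the distortion region.

\begin{dfn}
An \emph{$m$-letter hybrid code} consists of a finite time-sharing variable $Q$ independent of the source, auxiliary variables $U_1,U_2$ drawn according to $p(u_1|s_1,q)\,p(u_2|s_2,q)$, and inputs $X_i=x_i(Q,U_i,S_i)$ with $\|X_i\|^2\le P_i$. The noise is independent of all of these. We require that $I(U_i;S_i|Q)<\infty$ and that the \emph{margins}
\begin{align*}
r_0&=I(U_1,U_2;Y|Q)-I(U_1,U_2;S_1,S_2|Q),\\
r_1&=I(U_1;Y|U_2,Q)-I(U_1;S_1|U_2,Q),\\
r_2&=I(U_2;Y|U_1,Q)-I(U_2;S_2|U_1,Q)
\end{align*}
be positive. The condition on $r_i$ is dropped if $U_i$ is constant, and the one on $r_0$ if both are. The distortion of the code is
\[
D=\|S_1-\E[S_1|R]\|^2,\qquad R=(Q,U_1,U_2,Y).
\]
The code is \emph{Gaussian} if $S_1,S_2,U_1,U_2,X_1,X_2$ are jointly Gaussian given $Q$.
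\end{dfn}

The infimum of $D$ is denoted by $D^{(m)}$ for $m$-letter hybrid codes, by $\DLT$ for Gaussian codes with $m=1$, and by $\DG$ for Gaussian codes with $m$ arbitrary.

\section{Preliminary Remarks}

Three remarks prepare the statements. They concern the operational meaning of hybrid codes, a measure of how well a weak transmitter is used, and the constant that governs this measure.

\begin{enumerate}
\item The distortions of every hybrid code are achievable by block codes. This is the hybrid coding theorem, applied to blocks of $m$ symbols; see \cite[Theorem~2]{MLK} and its adaptation to the Gaussian model there. Hence
\[
D^*\le D^{(m)},\qquad D^*\le\DG\le\DLT,\qquad D^{(1)}\le\DLT .
\]
The class defining $\DLT$ contains the uncoded, vector-quantizer and superposition schemes of \cite{LT06,LT10}, together with time-sharing. Conversely, every block code is a hybrid code with constant auxiliaries.

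\item Uncoded transmission achieves $(1+\tau P_2)/(1+P_1+P_2+2\rho\sqrt{P_1P_2})$. At $P_1=0$ this equals
\[
D_0=\tau+\rho^2K,\qquad K=\frac1{1+P_2}.
\]
For a distortion function $D(P_1,P_2)$ we define the \emph{upper gain}
\[
\overline\Gamma(D)=\varlimsup_{P_2\to\infty}\ \varlimsup_{P_1\to0}\ \frac{D_0-D(P_1,P_2)}{2\rho\tau\sqrt{P_1/P_2}},
\]
and the lower gain $\underline\Gamma(D)$ with lower limits. If they agree we write $\Gamma(D)$. Uncoded transmission has gain $1$, and a gain $\Gamma$ is worth a factor $\Gamma^2$ in $P_1$.

\item For $g:\Reals^m\to\Reals^m$ with $\|g(S_1)\|<\infty$, define the $m\times m$ matrix
\[
M_g(s)=\tau^{-1}\,\E[\,g(S_1)W\T\mid S_2=s\,].
\]
If $g$ is smooth with polynomially bounded derivatives, integration by parts shows that $M_g(s)$ is the conditional mean of the Jacobian of $g$ at $S_1$. Bessel's inequality gives
\begin{equation}\label{eq:bessel}
\E\|M_g(S_2)\|_F^2\le \frac m\tau\,\|g(S_1)\|^2 .
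\end{equation}
We put
\[
\gamma_m=\sup\Bigl\{\tfrac1m\,\E\|M_g(S_2)\|_*\ :\ \|g(S_1)\|\le1\Bigr\}.
\]
\end{enumerate}

\section{Main Results}

The first theorem finds the gain of each class of hybrid codes and bounds the gain of all codes.

\begin{thm}\label{thm:gain}
For every $\rho\in(0,1)$ and every $m\ge1$,
\[
\Gamma(\DG)=\Gamma(\DLT)=1,\qquad \Gamma(D^{(m)})=\gamma_m,\qquad \overline\Gamma(D^*)\le\frac1{\sqrt{1-\rho^2}} .
\]
\end{thm}

\begin{thm}\label{thm:gamma}
The constants $\gamma_m$ satisfy:
\begin{enumerate}
\item[(a)] $1\le\gamma_m^2\le\max_{k\ge1}k\rho^{2k-2}$. In particular, $\gamma_m=1$ for all $m$ if $\rho^2\le\frac12$.
\item[(b)] $\gamma_1^2\ge 1/\bigl(2e(1-\rho^2)\bigr)$.
\item[(c)] $\gamma_1=1$ if $\rho^2\le\frac23\cos\frac\pi8=0.6159\ldots$
\item[(d)] $\gamma_2^2\ge\pi\bigl(\frac12\rho^2+\frac3{32}\rho^6\bigr)$. In particular, $\gamma_2>1$ if $\rho^2\ge0.6$.
\end{enumerate}
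\end{thm}

Together the two theorems show that the power loss of Gaussian codes is unbounded, and they determine its order.

\begin{cor}\label{cor:power}
Let $0<c<\sup_m\gamma_m^2$. For all sufficiently large $P_2$, and then all sufficiently small $P_1>0$,
\[
D^*(P_1,P_2)<\DG(cP_1,P_2).
\]
The supremum exceeds $1$ when $\rho^2\ge0.6$ and is at least $1/(2e(1-\rho^2))$. For $c>1/(1-\rho^2)$ the displayed inequality is reversed.
\end{cor}

They also show that no choice of auxiliary variables makes the single-letter hybrid coding bound tight.

\begin{cor}\label{cor:two}
Let $0.6\le\rho^2\le0.615$. For all sufficiently large $P_2$, and then all sufficiently small $P_1>0$,
\[
D^*(P_1,P_2)\le D^{(2)}(P_1,P_2)<D^{(1)}(P_1,P_2).
\]
\end{cor}

\noindent{\bf Note:} The codes used for these results reproduce $S_2$ more accurately than $S_1$. Theorem~\ref{thm:gain} and both corollaries therefore also hold when a common distortion is required on the two components.

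\smallskip
Our last result covers every correlation and does not need a weak transmitter.

\begin{thm}\label{thm:equal}
For every $\rho\in(0,1)$ there is a $P_0$ such that
\[
D^*(P,P)\le D^{(1)}(P,P)<\DLT(P,P)\qquad\text{for all }P\ge P_0 .
\]
\end{thm}

\noindent{\bf Note:} The absolute improvements in distortion that we prove are small, particularly in Theorem~\ref{thm:equal}. The unbounded quantity in Corollary~\ref{cor:power} is a ratio of powers.

\section{Derivations}

Subsections~\ref{sec:scheme}--\ref{sec:mletter} prove Theorem~\ref{thm:gain}. The last two subsections prove Theorems~\ref{thm:gamma} and~\ref{thm:equal}.

\subsection{The Scheme}\label{sec:scheme}

A weak first transmitter helps by pulling the receiver's estimate of $S_2$ in the direction of $W$. The strength of this pull depends on the slope of its encoder, whereas the power depends on the amplitude. An oscillating encoder has a large slope of varying sign. The second transmitter can predict this sign from its own codeword and flip its analog signal to match. The receiver decodes that codeword and undoes the flip. In higher dimensions, flips become orthogonal maps.

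Fix $g$ with $\|g(S_1)\|\le1$ and fix $d\in(0,1)$. Write $S_2=U+\tilde S$ with independent $U\sim\mathcal N(0,(1-d)I)$ and $\tilde S\sim\mathcal N(0,dI)$. Let $\bar M=\E[M_g(S_2)|U]$, and choose an orthogonal matrix $\Theta=\Theta(U)$ with $\tr(\Theta\T\bar M)=\|\bar M\|_*$. Take $Q$ and $U_1$ constant, $U_2=U$, and
\[
X_1=\sqrt{P_1}\,g(S_1),\qquad X_2=bU+a\,\Theta\tilde S .
\]
With $\eta=\sqrt{P_1}\le\frac12$ and $P_2>4/(d(1-d))$, define $a,b>0$ by
\[
b^2=\frac{1+P_2}{1-\eta d},\qquad 1+a^2d=(1-\eta)\,d\,b^2 .
\]
Then $\|X_2\|^2=b^2(1-d)+a^2d=P_2$.

The vector $a\Theta\tilde S+Z$ is independent of $U$ and has variance $1+a^2d$ per component. By the triangle inequality,
\[
\Bigl\|U-\frac{1-d}{b}\,Y\Bigr\|\le\sqrt{d(1-d)\bigl(1-\eta(1-d)\bigr)}+\frac{(1-d)\eta}{b}<\sqrt{d(1-d)},
\]
where the last step uses $b^2>4/(d(1-d))$. Since $U$ is Gaussian, $I(U;Y)>\frac m2\log\frac1d=I(U;S_2)$. So this is a hybrid code.

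Put $K'=d/(1+a^2d)=K(1-\eta d)/(1-\eta)$ and use the estimates
\[
\hat S_2=U+aK'\,\Theta\T(Y-bU),\qquad \hat S_1=\rho\hat S_2 .
\]
Then $S_2-\hat S_2=\Delta_0-aK'\Theta\T X_1$, where $\Delta_0=(1-a^2K')\tilde S-aK'\Theta\T Z$ is independent of $W$ and $\|\Delta_0\|^2=K'$. As $aK'\le\sqrt{K'}$, the distortion on $S_2$ is at most $K'(1+\eta)^2=K+O(K\eta)$, with an absolute implied constant. Therefore
\[
D\le\tau+\rho^2\|S_2-\hat S_2\|^2-2\rho aK'\ip W{\Theta\T X_1}
\le D_0+O(K\eta)-2\rho\tau aK'\eta\,\frac{\E\|\bar M\|_*}{m}.
\]
As $P_1\to0$ and then $P_2\to\infty$, we have $aK'\sqrt{P_2}\to1$ and $K\sqrt{P_2}\to0$. Hence $\underline\Gamma(D^{(m)})\ge\E\|\bar M\|_*/m$. As $d\to0$, the $L^2$ distance between $\bar M$ and $M_g(S_2)$ tends to zero. This proves $\underline\Gamma(D^{(m)})\ge\gamma_m$.

\subsection{Bounds Valid for Every Code}\label{sec:all}

Consider any hybrid code, and put
\[
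\Lambda=(Q,U_2,S_2),\qquad \Delta=S_2-\E[S_2|R],\qquad K_1=\frac1{1+(\sqrt{P_1}+\sqrt{P_2})^2}.
\]
From $r_0\ge0$ we obtain
\begin{equation}\label{eq:sum}
I(S_1,S_2;R)\le I(S_1,S_2,U_1,U_2;Y|Q)\le\frac m2\log\frac1{K_1},
\end{equation}
so that $\|\Delta\|^2\ge K_1$. From $r_1\ge0$ we obtain
\begin{equation}\label{eq:ind}
I(U_1;S_1|\Lambda)=I(U_1;S_1|U_2,Q)-I(U_1;S_2|U_2,Q)\le I(U_1;Y|\Lambda).
\end{equation}
Since $W$ is independent of $\Lambda$ and $X_2$ is a function of $\Lambda$, it follows that
\begin{equation}\label{eq:ind2}
I(W;R,S_2)=I(S_1;U_1,Y|\Lambda)\le I(S_1,U_1;Y|\Lambda)\le mP_1/2 .
\end{equation}
The Gaussian distortion-rate function now gives $\|\E[W|R,S_2]\|^2\le\tau(1-e^{-P_1})\le\tau P_1$. Thus
\begin{equation}\label{eq:W}
|\ip WA|\le\sqrt{\tau P_1}\,\|A\|\qquad\text{for every function $A$ of $(R,S_2)$}.
\end{equation}

Let $\bar W=\E[W|R]$, so that $\|\bar W\|^2\le\tau P_1$. Expanding $D=\|\rho\Delta+W-\bar W\|^2$ yields
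\begin{equation}\label{eq:master}
D_0-D\le2\rho\,|\ip W\Delta|+\rho^2\bigl(K-\|\Delta\|^2\bigr)+\tau P_1 .
\end{equation}
To bound a gain from above, it suffices to fix $P_2$ and consider sequences of codes with $P_1\to0$ and $D\le D_0$. Along such a sequence, \eqref{eq:sum}, \eqref{eq:W} and \eqref{eq:master} force $\|\Delta\|^2\to K$. Moreover, $K-K_1\le2K^2\sqrt{P_1P_2}+P_1$, and $K^2P_2\to0$ as $P_2\to\infty$. So the last two terms of \eqref{eq:master} contribute nothing to the upper gain. It remains to bound
\begin{equation}\label{eq:ratio}
\varlimsup_{P_1\to0}\frac{|\ip W\Delta|}{\tau\sqrt{KP_1}}
\end{equation}
uniformly over such sequences, and then to let $P_2\to\infty$.

By \eqref{eq:W}, this ratio is at most $1/\sqrt\tau$, whatever the block lengths. This proves the bound on $\overline\Gamma(D^*)$.

\subsection{The Converse for Gaussian Codes}

The matrices below are functions of $Q$, and the implied constants depend only on $\rho$. Put $T=X_2+Z$ and $\Delta_0=S_2-\E[S_2|Q,U_2,T]$. Let $\Sigma\preceq I$ be the covariance of $\Delta_0$ given $Q$, and let $B$ be the matrix multiplying $T$ in the affine estimator $\E[S_2|Q,U_2,T]$. Since $\Delta_0+BZ$ is a function of $\Lambda$, we have $BB\T\preceq\Sigma$.

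Given $Q$, the Gaussian vector $\Delta_0-(\rho/\tau)\Sigma W$ is uncorrelated with $(U_2,T)$. Its covariance with $S_1$ is $\rho\Sigma-\rho\Sigma=0$. It is therefore independent of $(S_1,U_2,T)$. Because $U_1$ and $X_1$ are generated from $(S_1,Q)$, it is also independent of $R$ given $Q$. Hence $\E[\Delta_0|R]=(\rho/\tau)\Sigma\bar W$.

As $T=Y-X_1$, the vector $\Delta_0-S_2-BX_1$ is a function of $R$. Consequently
\[
\Delta=\Delta_0-\frac\rho\tau\,\Sigma\bar W-B\bigl(X_1-\E[X_1|R]\bigr).
\]
This gives $\|\Delta-\Delta_0\|=O(\sqrt{P_1})$ and, since $\ip W{\Delta_0}=0$,
\[
\ip W\Delta=-\ip W{BX_1}+O(P_1).
\]
Let $C=\E[X_1S_1\T|Q]$. Then $\E[X_1W\T|Q]=\tau C$, while $\E\|C\|_F^2\le mP_1$ and $\E\|B\|_F^2\le m\|\Delta_0\|^2$. Thus
\[
|\ip W{BX_1}|=\frac\tau m\,|\E\tr(BC)|\le\tau\sqrt{P_1}\,\|\Delta_0\| .
\]
Since $\|\Delta_0\|^2\to K$, the ratio \eqref{eq:ratio} is at most $1$, even if $m$ varies along the sequence. Uncoded transmission has gain $1$, so $\Gamma(\DG)=\Gamma(\DLT)=1$.

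\subsection{The Converse for $m$-Letter Codes}\label{sec:mletter}

Fix $m$, $P_2$, a truncation level $L$, and a sequence of codes as in Subsection~\ref{sec:all}. The symbols $o$ and $O$ refer to $P_1\to0$.

\emph{Step 1: Removing $U_1$.} The conditional entropy power inequality and the convexity of the exponential give
\[
e^{-2I(U_1;S_2|Q)/m}\ge\tau+\rho^2e^{-2I(U_1;S_1|Q)/m}\ge e^{-2\rho^2I(U_1;S_1|Q)/m}.
\]
Also $I(U_1;S_1|Q)-I(U_1;S_2|Q)=I(U_1;S_1|\Lambda)\le mP_1/2$, by \eqref{eq:ind} and \eqref{eq:ind2}. Hence $I(U_1;S_2|Q)=O(P_1)$. With $R'=(Q,U_2,Y)$,
\[
I(U_1;S_2|R')\le I(U_1;S_2|Q)+I(U_1;Y|\Lambda)=O(P_1).
\]

Let $\Delta'=S_2-\E[S_2|R']$. The difference $\Delta'-\Delta$ is a function of $R$ with mean zero given $R'$, and
\[
m\|\Delta'-\Delta\|^2=\E[S_2\T(\Delta'-\Delta)].
\]
The right side vanishes under the law that keeps the marginals of $R$ and $(S_2,R')$ but makes $U_1$ and $S_2$ independent given $R'$. By Pinsker's inequality, that law is $o(1)$ away from the true one in total variation. Under both laws the integrand has bounded second moment, since its factors have bounded fourth moments. Therefore $\|\Delta'-\Delta\|\to0$.

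\emph{Step 2: Truncation.} We have $\|\Delta'\|^2\to K$ and, by \eqref{eq:sum}, $h(\Delta'|R')\ge\frac m2\log(2\pi eK_1)$. So the conditional law of $\Delta'$ given $R'$ tends to $\mathcal N(0,KI)$ in average relative entropy, and hence in average total variation.

Put $\Delta_L=\Delta'\,1\{|\Delta'|\le L\sqrt K\}$ and $\epsilon_L^2=\frac1m\E[|Z|^21\{|Z|>L\}]$. Then $\|\Delta'-\Delta_L\|^2\to K\epsilon_L^2$ and
\begin{equation}\label{eq:iso}
\E[\Delta_L\Delta_L\T|R']-K(1-\epsilon_L^2)I\to0\quad\text{in }L^2 .
\end{equation}
By \eqref{eq:W} and Step 1, replacing $\Delta$ by $\Delta_L$ changes \eqref{eq:ratio} by at most $\epsilon_L/\sqrt\tau$.

\emph{Step 3: Linearization.} Write $\Delta_L=\phi(\Lambda,X_1+Z)$ with $|\phi|\le L\sqrt K$. The function $\bar\phi(\lambda,x)=\E\,\phi(\lambda,x+Z)$ has uniformly bounded first and second derivatives in $x$. Hence
\[
\bar\phi(\lambda,x)=\bar\phi(\lambda,0)+\E[\phi(\lambda,Z)Z\T]\,x+O(|x|^{3/2})
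\]
uniformly in $\lambda$ and $x$. H\"older's inequality gives $\E[|W||X_1|^{3/2}]=O(P_1^{3/4})$.

Let $g_q(s)=\E[X_1|S_1=s,Q=q]/\sqrt{P_1}$ and $M=M_{g_Q}(S_2)$. Then $\|g_Q(S_1)\|\le1$ and $\E[X_1W\T|\Lambda]=\tau\sqrt{P_1}\,M$. As $W$ is independent of $\Lambda$,
\begin{equation}\label{eq:lin}
m\ip W{\Delta_L}=\tau\sqrt{P_1}\;\E[Z\T M\phi(\Lambda,Z)]+o(\sqrt{P_1}).
\end{equation}
Put $A=(M\T M)^{1/2}$. The definition of $\gamma_m$ and Jensen's inequality give $\E\tr A\le m\gamma_m$, and \eqref{eq:bessel} gives $\E\|A\|_F^2\le m/\tau$. The matrix $M$ is independent of $Z$. Its singular value decomposition and the Cauchy--Schwarz inequality therefore yield
\begin{equation}\label{eq:cs}
\bigl|\E[Z\T M\phi(\Lambda,Z)]\bigr|^2\le\E[\tr A]\;\E[\phi(\Lambda,Z)\T A\,\phi(\Lambda,Z)] .
\end{equation}
The map $x\mapsto\E[(\phi\phi\T)(\lambda,x+Z)]$ is uniformly Lipschitz, so the last factor equals $\E[\Delta_L\T A\Delta_L]+o(1)$. By \eqref{eq:iso}, this is at most
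\begin{equation}\label{eq:last}
K\,\E\tr A+L^2K\,\E\|A-\E[A|R']\|_F+o(1).
\end{equation}

\emph{Step 4: The receiver almost knows $A$.} Let $S_2'$ be a conditionally independent copy of $S_2$ given $R'$. Then $(Q,S_2')$ has the law of $(Q,S_2)$, and $\E|S_2-S_2'|^2\to2mK$. The map $M\mapsto(M\T M)^{1/2}$ is $\sqrt2$-Lipschitz in Frobenius norm \cite{AY}, so
\[
\E\|A-\E[A|R']\|_F\le\sqrt2\;\E\|M_{g_Q}(S_2)-M_{g_Q}(S_2')\|_F .
\]
We can write $M_g(s)=\E[g(S_1)k_s(S_1)\T]$, where
\[
k_s(v)=\frac{v-\rho s}{\tau}\cdot\frac{p_{S_1|S_2}(v|s)}{p_{S_1}(v)} .
\]
The map $s\mapsto k_s$ is continuous into $L^2(p_{S_1})$ and does not depend on the code. For fixed $t$, the event $\{|S_2|\le t,\ |S_2-S_2'|\le K^{1/4}\}$ therefore contributes an amount that tends to zero with $K$, uniformly over codes. Its complement has probability at most $m/t^2+2m\sqrt K+o(1)$. By \eqref{eq:bessel}, it contributes at most a constant times the square root of this probability. Since $t$ is arbitrary,
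\[
\varlimsup_{P_1\to0}\E\|A-\E[A|R']\|_F\le\xi(K),
\]
where $\xi$ depends only on $m$ and $\rho$, and $\xi(K)\to0$ as $K\to0$.

By \eqref{eq:lin}--\eqref{eq:last}, the ratio \eqref{eq:ratio} is at most
\[
\sqrt{\gamma_m\bigl(\gamma_m+L^2\xi(K)/m\bigr)}+\epsilon_L/\sqrt\tau .
\]
Letting $P_2\to\infty$ and then $L\to\infty$ gives $\overline\Gamma(D^{(m)})\le\gamma_m$. This completes the proof of Theorem~\ref{thm:gain}.

\subsection{Proof of Theorem~\ref{thm:gamma}}

(a) The choice $g(s)=s$ gives $\gamma_m\ge1$. If $g_k$ is the Hermite component of $g$ of degree $k$, then
\[
\E\|M_g(S_2)\|_F^2=\sum_{k\ge1}k\rho^{2k-2}\,\E|g_k(S_1)|^2 .
\]
The upper bound follows from $\|M\|_*\le\sqrt m\,\|M\|_F$.

(b) Take $g(s)=\sqrt2\sin(s/\sqrt\tau)$. Then $\E g(S_1)^2\le1$ and $M_g(s)=\sqrt{2/(e\tau)}\,\cos(\rho s/\sqrt\tau)$. For any centered Gaussian $G$ we have $\E|\cos G|\ge\E\cos^2G\ge\frac12$, which gives the claim.

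(c) For $m=1$, $\E|M_g(S_2)|$ is the maximum of $\E[\sigma(S_2)M_g(S_2)]$ over $\sigma:\Reals\to\{\pm1\}$. The orthonormal Hermite polynomials satisfy $M_{h_k}=\sqrt k\,\rho^{k-1}h_{k-1}$. Writing $\sigma=\sum_j\sigma_jh_j$ and maximizing over $g$ first, we obtain
\[
\gamma_1^2=\sup_\sigma\sum_{j\ge0}(j+1)\rho^{2j}\sigma_j^2 .
\]
Let $y=\cos\frac\pi8$. For $j\ge1$ we have $(j+1)(\frac23)^j\le\frac43$, and hence $(j+1)\rho^{2j}\le\frac43y^j$.

We now use the rotation argument of Kindler, Kirshner and O'Donnell \cite{KKO}. Let $G_k=G\cos\frac{k\pi}8+G'\sin\frac{k\pi}8$, with $G,G'$ independent standard Gaussians. By the union bound,
\[
\frac{1-\sigma_0^2}2=\Pr[\sigma(G_0)\ne\sigma(G_4)]\le4\Pr[\sigma(G_0)\ne\sigma(G_1)]=2\Bigl(1-\sum_{j\ge0}y^j\sigma_j^2\Bigr).
\]
Thus $\sum_{j\ge1}y^j\sigma_j^2\le\frac34(1-\sigma_0^2)$, and $\gamma_1^2\le1$ follows.

(d) Identify $(s,s')\in\Reals^2$ with $z=(s+is')/\sqrt2$, in both the domain and the range of $g$. For a source block, $\E|z|^{2k}=k!$, $\E|z|=\sqrt\pi/2$ and $\E|z|^3=3\sqrt\pi/4$. Take
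\[
g(z)=z^2\bigl(\alpha+\beta(3-|z|^2)\bigr),\qquad\alpha,\beta\ge0,
\]
for which $\|g(S_1)\|^2=2\alpha^2+6\beta^2$. The matrix $M_g(z)$ acts as $v\mapsto\psi v+\psi'\bar v$, so $\|M_g\|_*\ge2|\psi|$. Here $\psi$ is the conditional mean of $\partial g/\partial z=2\alpha z+3\beta z(2-|z|^2)$, namely
\[
\psi(z)=2\alpha\rho z+3\beta\rho^3z(2-|z|^2).
\]
Therefore
\[
\tfrac12\E\|M_g\|_*\ge\E\bigl[|z|\bigl(2\alpha\rho+3\beta\rho^3(2-|z|^2)\bigr)\bigr]=\sqrt\pi\,\bigl(\alpha\rho+\tfrac34\beta\rho^3\bigr).
\]
Maximizing subject to $2\alpha^2+6\beta^2=1$ gives the stated bound. At $\rho^2=0.6$ it equals $0.32025\,\pi>1.006$.

\subsection{Proof of Theorem~\ref{thm:equal}}

The second transmitter knows $S_2$, while the receiver learns only a coarse version of it. The transmitters can thus cooperate on a rapidly oscillating function of the source that the receiver can hardly predict. We first locate the nearly optimal Gaussian codes and then improve all of them by a fixed amount.

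Call the part of a single-letter code belonging to one value of $Q$ a \emph{slot}. The powers, margins and distortion of a code are the averages of those of its slots. An individual slot obeys no power or margin constraint. Put
\[
\kappa=\sqrt\tau,\quad \varrho=\frac{1-\kappa}{1+\kappa},\quad d_*=\frac\kappa{1+\kappa},\quad \nu=\frac{1-\kappa}{(1+\kappa)^2},\quad x_*=1-\varrho^2,\quad y_*=2+2\varrho .
\]
Then $\rho^2\nu(1-d_*)=\varrho^2$, and $\delta=(1+\kappa)^2/4$ satisfies $\delta=\kappa/x_*=\kappa/(d_*y_*)$.

\emph{Step 1: Gaussian slots.} We may assume zero means. Let $\tilde S=S_2-\E[S_2|U_2]$ have variance $d>0$, and write $X_2=\bar X+a\tilde S$ with $\bar X=\E[X_2|U_2]$. Let $D$ be the distortion of the slot, and put
\[
p_i=\E X_i^2,\quad c=\E[X_1S_1],\quad V_0=\Var Y,\quad V_1=\Var(Y|U_2),\quad B=\tau+\rho^2d+\tau a^2d .
\]
With $T=X_2+Z$, the chain rule gives $I(S_1,S_2;R)=I(S_1;R)+I(S_2;U_2,T|S_1)=\frac12\log\frac{B}{dD}$. Hence
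\begin{equation}\label{eq:margins}
2r_0=\log\frac{V_0\,d\,D}{B},\qquad 2r_1=\log\frac{V_1D}{B}.
\end{equation}
These margins depend on the first transmitter only through $(p_1,c,D)$.

If $D<\tau$, the same triple is realized by the \emph{standard form}
\[
U_1=(\Omega,\Xi,\Xi'),\qquad X_1=\frac c\theta\,\Omega+\Xi+\sqrt{p_1-c^2/\theta^2-1}\;\Xi',
\]
provided the radicand is nonnegative. Here $\Xi,\Xi'$ are standard Gaussians independent of each other and of everything else. The variable $\Omega$ is a standard Gaussian generated from $S_1$, with correlation $\theta>0$ given by
\[
\frac1D=\frac{\theta^2}{1-\theta^2}+\frac1{\Var(S_1|U_2,T)} .
\]
Since $\Var(S_1|U_2,T)\ge\tau$, we have $\theta\to1$ uniformly as $D\to0$.

Every slot satisfies $2r_2\ge\log d$. When $X_1$ is a function of $U_1$, we have more precisely
\begin{equation}\label{eq:r2}
r_2\ge h(T|S_2)-h(T|U_2)+\tfrac12\log d\ \ge\ \tfrac12\log\frac{d^2\Var\bar X}{2+a^2d},
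\end{equation}
because $\Var(\bar X|S_2)\ge d\Var\bar X$. The bound \eqref{eq:r2} remains valid if an even function of $S_2$, bounded by $1$, is added to $X_2$.

Consider the standard-form slot with $a=0$, $d=d_*$, $p_1=p_2=P$, $c=\sqrt{\nu P}$ and $D=\delta/P$, where $\bar X$ is a positive multiple of $\E[S_2|U_2]$. It has $B=\kappa$, $V_0=1+Py_*$ and $V_1=1+Px_*$. By \eqref{eq:margins} and \eqref{eq:r2}, its margins are positive for large $P$. Thus
\begin{equation}\label{eq:ref}
\DLT(P,P)\le\delta/P\qquad\text{for large }P .
\end{equation}

\emph{Step 2: Nearly optimal Gaussian codes.} For a Gaussian slot put $u=PD/\delta$ and
\[
\Phi=u-2+\frac{(1+\kappa)p_1+(1-\kappa)p_2}{2P}-2(1-\kappa)r_0-2\kappa r_1,\qquad
\mathbf v=\Bigl(u,d,a,\frac{p_1}P,\frac{\Var\bar X}P,\frac{c^2}P\Bigr).
\]

\begin{lem}\label{lem:stab}
There is a constant $C=C(\rho)$ such that $(1-\kappa)\log\frac1d\le\Phi+C$ whenever $P\ge1$. If $P\to\infty$ along a sequence of Gaussian slots with $\varlimsup\Phi\le0$, then $\Phi\to0$ and $\mathbf v\to\mathbf v_*=(1,d_*,0,1,1,\nu)$.
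\end{lem}

\begin{IEEEproof}
Let $y=\E(X_1+X_2)^2/P$ and $x=\E(X_1-\varrho X_2)^2/P$. The fraction in $\Phi$ equals $(1-\kappa)y/y_*+\kappa x/x_*$. By \eqref{eq:margins},
\begin{align}
\Phi={}&(u-1-\log u)+\log\frac{B}{\kappa(d/d_*)^{1-\kappa}}\nonumber\\
&+(1-\kappa)\Bigl(\frac y{y_*}-1-\log\frac{V_0}{Py_*}\Bigr)+\kappa\Bigl(\frac x{x_*}-1-\log\frac{V_1}{Px_*}\Bigr).\label{eq:Phi}
\end{align}
We have $V_0=1+Py$, $B\ge\tau(1+a^2d)$ and, for $P\ge1$,
\[
V_1=1+\Var\bigl(X_1-\varrho X_2+(1+\varrho)a\tilde S\,\big|\,U_2\bigr)\le8P(1+x)(1+a^2d).
\]
So, up to an additive constant, $\Phi$ is at least
\[
u-\log u+(1-\kappa)\log\frac{1+a^2d}d+(1-\kappa)\Bigl(\frac y{y_*}-\log(1+y)\Bigr)+\kappa\Bigl(\frac x{x_*}-\log(1+x)\Bigr).
\]
This proves the first claim. It also shows that $u$, $1/u$, $1/d$, $a$, $x$ and $y$ are bounded along the sequence.

Pass to any subsequence along which these quantities converge, together with $x'=\Var(X_1-\varrho X_2|U_2)/P\le x$. Then $V_0/P-y\to0$ and $V_1/P-x'\to0$. Since $B=\kappa\bigl(\kappa+(1-\kappa)d/d_*\bigr)+\tau a^2d$, the second term of \eqref{eq:Phi} is nonnegative by the arithmetic-geometric mean inequality. All four terms thus have nonnegative limits, and so all four limits vanish. This gives $u\to1$, $d\to d_*$, $a\to0$, $y\to y_*$ and $x,x'\to x_*$.

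It follows that $\Var(X_1|U_2)/P\to x_*$ and that
\[
\E\bigl(\E[X_1|U_2]-\varrho\bar X\bigr)^2=P(x-x')=o(P).
\]
As $y_*-x_*=(1+\varrho)^2$, we get $\Var\bar X/P\to1$, and then $p_1/P\to x_*+\varrho^2=1$. Finally, $\E[X_1|U_2]=\rho c\,\E[S_2|U_2]$ gives $c^2/P\to\nu$.
\end{IEEEproof}

By \eqref{eq:ref}, it suffices to consider Gaussian codes with distortion at most $(1+1/P)\delta/P$. For such a code the average of $\Phi$ over slots is at most $1/P$. Fix a bounded neighborhood of $\mathbf v_*$, and call a slot \emph{good} if $\mathbf v$ lies in it. By Lemma~\ref{lem:stab}, as $P\to\infty$ all slots have $\Phi\ge-o(1)$, and the slots that are not good have $\Phi$ bounded below by a positive constant. Hence, for large $P$ and uniformly over these codes, the good slots have probability at least $\frac12$. Also, the average of $\log\frac1d$ is bounded independently of $P$.

For a small enough neighborhood and large $P$, every good slot has $u\ge\frac12$, $d\ge d_*/2$ and $\Var\bar X\ge P/2$, and can be put in standard form. As $\mathbf v\to\mathbf v_*$ and $P\to\infty$, we have $\theta\to1$ and $\Var(S_1|U_2)\to\kappa$. Moreover, $(Y-\bar X-\Xi)/\sqrt P$ approaches $\pm\sqrt\nu\,\Omega+\sqrt{1-\nu}\,\Xi'$. Therefore
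\[
\Var(\Omega|S_2)\to\kappa^2,\qquad \Var(\Omega|Y,U_2,\Xi)\to\Bigl(\frac1\kappa+\frac\nu{1-\nu}\Bigr)^{-1}=\frac{\kappa(\kappa+3)}4>\kappa^2 .
\]
We may thus choose the neighborhood and constants $0<t_1<t_0<1$ so that, for large $P$, every good slot in standard form satisfies
\begin{equation}\label{eq:gap}
1-\Var(\Omega|Y,U_2,\Xi)\le t_1<t_0\le1-\Var(\Omega|S_2).
\end{equation}
This remains true if $D$ is decreased or $\bar X$ is rescaled.

\emph{Step 3: Improving a good slot.} Fix such a $P$. Implied constants may now depend on $\rho$ and $P$, but on nothing else. For $\omega>0$ let
\[
f(s)=\tfrac12\bigl(\cos\omega s-e^{-\omega^2/2}\bigr),\qquad H(t)=\tfrac14e^{-\omega^2}\bigl(\cosh(\omega^2t)-1\bigr).
\]
The function $f$ is even, $|f|\le1$, and $\E f(\Omega)=0$. Suppose a jointly Gaussian observation leaves $\Omega$ with conditional variance $1-t$. Two conditionally independent copies of $\Omega$ then have correlation $t$, so the conditional mean of $f(\Omega)$ has second moment $H(t)$. Note that $H(t_1)/H(t_0)\to0$ as $\omega\to\infty$.

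Let $0<\varepsilon\le\frac12$ and $\zeta=\varepsilon^2H(t_0)$. First replace the good slot by the standard-form slot with distortion $De^{-2\zeta}$ and with $(1-\zeta)\bar X$ in place of $\bar X$. Call this the \emph{base slot}. By \eqref{eq:margins}, the margins $r_0$ and $r_1$ drop by $O(\zeta)$. Then make two further changes:
\begin{itemize}
\item Multiply the conditional density of $\Xi$ given $\Omega$ by $1+f(\Omega)\sgn\Xi$.
\item Add to $X_2$ the signal $\varphi(S_2)$, the positive multiple of $\E[f(\Omega)|S_2]$ with $\E\varphi^2=\zeta$.
\end{itemize}
The function $\varphi$ is even and centered. By \eqref{eq:gap}, it satisfies $|\varphi|\le\varepsilon$ and
\begin{equation}\label{eq:corr}
\E[\Xi\varphi]=\sqrt{2/\pi}\;\E[f(\Omega)\varphi]\ge\tfrac12\,\varepsilon H(t_0).
\end{equation}
The variable $\Xi$ is still standard Gaussian. By evenness, both $\Xi$ and $\varphi$ are uncorrelated with the Gaussian vector $(S_1,S_2,\Omega,\Xi',U_2,Z)$, whose law is unchanged. So the first power is still $p_1$, and the second is $(1-\zeta)^2\Var\bar X+a^2d+\zeta\le p_2$.

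The base slot estimates $S_1$ linearly from $(\Omega,U_2,T)$, where $T=Y-X_1$. The squared coefficient of $T$ is at most the distortion of that slot, because $Z$ enters the error with this coefficient. The same estimator therefore has distortion at most $De^{-2\zeta}(1+\zeta)\le De^{-\zeta}$ in the new slot.

We turn to the margins, which we compare with those of the base slot. The terms $I(U_1,U_2;S_1,S_2)$ and $I(U_1;S_1|U_2)$ do not change, since $\Xi$ is generated from $\Omega$ alone. By the Gaussian maximum-entropy bound, $h(Y|U_1,U_2)=h(T|\Omega,U_2)$ grows by at most $\zeta/2$.

Let $\mathcal K$ be the relative entropy of the new law of $(Y,U_2)$ with respect to the base law. The second moment of $Y$ grows by $\zeta+2\E[\Xi\varphi]$, and so does the mean squared error of the base estimator of $Y$ from $U_2$. Write each new entropy as a cross-entropy with the Gaussian base law minus a relative entropy. This shows that $h(Y)$ and $h(Y|U_2)$ each grow by at least
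\begin{equation}\label{eq:ent}
\E[\Xi\varphi]/V_0-\mathcal K,
\end{equation}
where $V_0\ge V_1$ refer to the base slot and $V_0=O(1)$.

To bound $\mathcal K$, absorb $\varphi$ into the noise. The new law of all the variables then has density
\[
\mathcal L=\bigl(1+f(\Omega)\sgn\Xi\bigr)\,\mathcal E,\qquad \mathcal E=e^{\varphi Z-\varphi^2/2},
\]
with respect to the base law, and
\[
\mathcal L-1=f(\Omega)\sgn\Xi+\bigl(1+f(\Omega)\sgn\Xi\bigr)(\mathcal E-1).
\]
Under the base law, $\E(\mathcal E-1)^2=\E e^{\varphi^2}-1\le2\zeta$. By \eqref{eq:gap}, the conditional mean of $f(\Omega)\sgn\Xi$ given $(Y,U_2,\Xi)$ has second moment at most $H(t_1)$. Relative entropy is at most the chi-square divergence, so
\[
\mathcal K\le\E\bigl(\E[\mathcal L-1|Y,U_2]\bigr)^2\le2H(t_1)+16\zeta .
\]

Together with \eqref{eq:corr} and \eqref{eq:ent}, this shows that $r_0$ and $r_1$ exceed their values in the original good slot by at least
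\[
H(t_0)\Bigl(c_1\varepsilon-c_2\varepsilon^2-\frac{2H(t_1)}{H(t_0)}\Bigr),
\]
where $c_1,c_2>0$ depend only on $\rho$ and $P$. We choose $\varepsilon$ small and then $\omega$ large so that this is positive. The choice does not depend on the slot or the code.

\emph{Step 4: Conclusion.} Modify every good slot in this way and leave the others alone. The power constraints still hold, and the averages of $r_0$ and $r_1$ are positive. By \eqref{eq:r2}, each modified slot has $2r_2\ge\log P-C'$, with $C'$ independent of $P$. The other slots have $2r_2\ge\log d$, and the average of $\log\frac1d$ is bounded. So the average of $r_2$ is positive for large $P$.

The result is a single-letter hybrid code whose distortion is smaller by at least $(1-e^{-\zeta})\delta/(4P)$. This amount does not depend on the Gaussian code we started from. Hence $D^{(1)}(P,P)<\DLT(P,P)$, which proves Theorem~\ref{thm:equal}.

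\end{document}
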